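\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\vca}{\mathcal{V}}
\newcommand{\zca}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Signatures of Einstein metrics on two-step nilpotent Lie groups}
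\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the signatures of left-invariant Einstein metrics on two-step
nilpotent Lie groups. On a generic Lie algebra with $q$ generators and a
$p$-dimensional derived algebra, the Einstein equation is shown to reduce to the
congruence of two quadratic forms, and every solution has index at least
$(\sqrt{\min\{p,q\}}-1)^2$. In each dimension $n\geq 8$, this gives a nilpotent
Lie group whose left-invariant Einstein metrics all have signature $(a,b)$ with
$|a-b|<2\sqrt{2n}$.

The possible signatures are determined exactly for all free two-step nilpotent
Lie algebras on at least three generators, and for generic algebras whose
derived algebra is large or small.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the signatures that a left-invariant Einstein
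metric on a nilpotent Lie group can have. The method is to let the Lie bracket
vary together with the metric. A metric that solves the Einstein equation for a
generic bracket turns out to satisfy additional equations, and these are strong
enough to describe all the solutions.

A nonabelian nilpotent Lie group has no left-invariant Riemannian Einstein metric
\cite{Mln}. Indefinite solutions are plentiful, and the work of Conti, del Barco
and Rossi \cite{CR2,CBR,C1} has raised the following question.

\begin{quote}
Does every nilpotent Lie algebra admit a Ricci-flat metric?
\end{quote}

We do not settle this question as it stands, with the signature left free. We
consider instead its version with prescribed signature:

\begin{quote}
for which $(a,b)$ does every nilpotent Lie algebra of dimension $n=a+b$ admit an
Einstein metric of signature $(a,b)$?
\end{quote}

For $n\geq 8$, the answer is shown to be negative whenever
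$|a-b|\geq 2\sqrt{2n}$ (see Corollary \ref{neutral}). A positive answer to the
first question must therefore use metrics that are almost neutral. The
signatures inside this window remain undecided.

To describe the results, fix a vector space $\ngo=V\oplus Z$ with $\dim V=q$ and
$\dim Z=p$. The two-step nilpotent Lie algebras of type $(p,q)$ are the
surjective elements of
$$
\vca_{p,q}:=\Lambda^2V^*\otimes Z .
$$
The {\it index} of a metric $g$ of signature $(a,b)$ is $\ind g:=\min\{a,b\}$.

Our first result (see Theorem \ref{station}) is that, for all $\mu$ outside a
proper algebraic subset of $\vca_{p,q}$, every Einstein metric on $(\ngo,\mu)$
satisfies
\begin{equation}\label{keyint}
\mu(Z^\perp,Z^\perp)\subset Z\cap Z^\perp .
\end{equation}
Under this condition, the Einstein equation becomes an equality between two
quadratic forms on a space of dimension $\dim(Z\cap Z^\perp)$ (see Proposition
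\ref{reduced}). A generic bracket has few pairs of subspaces that can play the
roles of $Z^\perp$ and $Z\cap Z^\perp$ in (\ref{keyint}). This leads to the
estimate
\begin{equation}\label{boundint}
\ind g\geq\left(\sqrt{\min\{p,q\}}-1\right)^2,
\end{equation}
valid for all types (see Theorem \ref{bound}). Neither the leading term nor the
order of the error in (\ref{boundint}) can be improved (see Proposition
\ref{sharp}).

At both ends of the range of types we find all the signatures. Let $k$ be the
largest integer such that $k(k+1)/2\leq q$. A generic algebra of type $(p,q)$
admits an Einstein metric of index $j\leq (p+q)/2$ if and only if
$$
\begin{array}{lll}
j\geq q-k, && \mbox{when $p\geq (k+2)q$ and $q=k(k+1)/2$,}\\[3pt]
j\geq q-k+1, && \mbox{when $p\geq (k+2)q$ and $q>k(k+1)/2$,}\\[3pt]
j\geq p+1, && \mbox{when $q\geq 3p+2$}
\end{array}
$$
(see Theorems \ref{large} and \ref{small}). The first two lines also hold for
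the free two-step nilpotent Lie algebra on any number $q\geq 3$ of generators.
Its minimal index is thus not a monotone function of $q$.

The case of index one is well understood. Ricci-flat Lorentzian metrics on
two-step nilpotent Lie algebras have degenerate center, and they were described
by Boucetta \cite{B} and by Guediri and Bin-Asfour \cite{GB}; see \cite{BT} for
higher step. These papers are the closest predecessors of the present one, and
their arguments are specific to Lorentzian signature. In arbitrary signature,
Ricci-flat metrics have been constructed on two-step algebras attached to graphs
\cite{CBR} and to quivers \cite{Mz}, and on all nilpotent Lie algebras of
dimension at most $7$ \cite{C1}. We are not aware of an earlier lower bound for
the index which grows with the dimension.

The Ricci operator of a nilpotent Lie algebra was interpreted variationally, on
the space of brackets, by Lauret \cite{L} in the Riemannian case and by Conti and
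Rossi \cite{CR1} in general. Conti \cite{C2} has recently used the functional
$\nu\mapsto\la\mu,\nu\ra_g$, whose values along the orbit of $\mu$ are prescribed
by the Einstein equation, to obstruct Einstein metrics of nonzero scalar
curvature. We use the same functional. The additional step here is to control it
transversally to the orbit, by means of Sard's theorem.

\section{The space of two-step brackets}\label{space}

Throughout the paper $q\geq 2$ and $1\leq p\leq\binom{q}{2}$. Each
$\mu\in\vca_{p,q}$ is extended to $\ngo$ by $\mu(Z,\ngo)=0$, and $V$ is
identified with $\ngo/Z$. A {\it metric} is a nondegenerate symmetric bilinear
form $g$ on $\ngo$; the subspaces $V$ and $Z$ need not be orthogonal or
nondegenerate. Since $g$ is Einstein if and only if $-g$ is, the signatures that
occur are determined by their indices.

\subsection{Ricci curvature}
Let $\{e_i\}$ be a $g$-orthonormal basis and set $\eps_i=g(e_i,e_i)=\pm1$.
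According to \cite[Proposition 2.1]{CR1}, the Ricci tensor of the left-invariant
metric defined by $g$ is
\begin{equation}\label{ricci}
\begin{aligned}
2\ric(v,w)=&\sum_{i<j}\eps_i\eps_j\,g(\mu(e_i,e_j),v)\,g(\mu(e_i,e_j),w)\\
&-\sum_i\eps_i\,g(\mu(v,e_i),\mu(w,e_i)).
\end{aligned}
\end{equation}
For $\mu,\nu\in\Lambda^2\ngo^*\otimes\ngo$ and $E\in\End(\ngo)$, we write
\begin{gather*}
\la\mu,\nu\ra_g:=\sum_{i<j}\eps_i\eps_j\,g(\mu(e_i,e_j),\nu(e_i,e_j)),\\
\pi(E)\mu:=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot).
\end{gather*}
Contracting (\ref{ricci}) with $E$ gives the identity of \cite[Theorem 3.8]{CR1}
for the Ricci operator:
\begin{equation}\label{moment}
\tr(\Ric E)=\tfrac12\la\pi(E)\mu,\mu\ra_g .
\end{equation}

The next lemma collects well-known consequences of this identity.

\begin{lemma}\label{critical}
If $g$ is an Einstein metric for $\mu\in\vca_{p,q}$, then
\begin{itemize}
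\item[(i)] $g$ is Ricci-flat;
\item[(ii)] $\la\mu,\mu\ra_g=0$;
\item[(iii)] $g$ is a critical point of the function
$g'\mapsto\la\mu,\mu\ra_{g'}$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $D$ equal to $I$ on $V$ and to $2I$ on $Z$ satisfies $\pi(D)\mu=0$. If
$\Ric=\lambda I$, then (\ref{moment}) gives $\lambda(q+2p)=0$, which proves (i).
Part (ii) is (\ref{moment}) with $E=I$. Finally, every tangent vector to the
space of metrics at $g$ is the velocity of a curve
$g_t=g(e^{tE}\cdot,e^{tE}\cdot)$, and
$$
\tfrac{d}{dt}\big|_0\la\mu,\mu\ra_{g_t}=2\la\pi(E)\mu,\mu\ra_g=4\tr(\Ric E)=0.
\qedhere
$$
\end{proof}

\subsection{Generic brackets}

\begin{definition}
A property holds for {\it generic} $\mu\in\vca_{p,q}$ if it holds outside a
proper real algebraic subset of $\vca_{p,q}$.
\end{definition}

Finitely many generic properties hold simultaneously for generic $\mu$.
Surjectivity is one of them, so $Z$ is generically the derived algebra. When
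$p=\binom q2$, all surjective brackets are isomorphic to the free two-step
nilpotent Lie algebra on $q$ generators. That algebra therefore has every generic
property which is invariant under isomorphism.

We need the following facts about semialgebraic sets (see
\cite[Chapters 2 and 9]{BCR}).
\begin{itemize}
\item A semialgebraic set is a finite union of smooth semialgebraic submanifolds.
\item Semialgebraic maps do not increase dimension, and a semialgebraic set has
the same dimension as its Zariski closure.
\item The critical values of a smooth semialgebraic map from such a manifold to
$\RR^N$ form a semialgebraic set of dimension less than $N$ (Sard's theorem).
\end{itemize}

\begin{lemma}\label{count}
The following holds for generic $\mu\in\vca_{p,q}$. If $U\subset V$ and
$L\subset Z$ are subspaces of dimensions $d$ and $e$ such that
$\mu(U,U)\subset L$, then
\begin{equation}\label{ineq}
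(p-e)\tbinom d2\leq d(q-d)+e(p-e).
\end{equation}
\end{lemma}

\begin{proof}
Fix $d$ and $e$. The triples $(U,L,\mu)$ with $\mu(U,U)\subset L$ form a vector
bundle over a product of two Grassmannians. The base has dimension
$d(q-d)+e(p-e)$, and each fiber has codimension $(p-e)\binom d2$ in $\vca_{p,q}$.
If (\ref{ineq}) fails, then the total space has smaller dimension than
$\vca_{p,q}$, so its projection lies in a proper algebraic subset. There are only
finitely many pairs $(d,e)$.
\end{proof}

\section{Einstein metrics on generic algebras}\label{generic}

\subsection{Varying the bracket}
Lemma \ref{critical} says that an Einstein metric makes $\la\mu,\mu\ra_g$
stationary with respect to $g$. For generic $\mu$, this function is stationary
with respect to $\mu$ as well.

\begin{theorem}\label{station}
For generic $\mu\in\vca_{p,q}$, every Einstein metric $g$ on $(\ngo,\mu)$
satisfies
\begin{equation}\label{key}
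\mu(Z^\perp,Z^\perp)\subset Z\cap Z^\perp .
\end{equation}
\end{theorem}

\begin{remark}
The exceptional set is independent of the metric and of its signature. In
particular, a generic algebra has no Einstein metric whose restriction to the
derived algebra is nondegenerate. Indeed, in that case $\ngo=Z^\perp\oplus Z$ and
(\ref{key}) would give $\mu=0$.
\end{remark}

\begin{proof}
Let $\zca$ be the set of all pairs $(\mu,g)$ such that $\mu\in\vca_{p,q}$ and $g$
is a Ricci-flat metric for $\mu$. It is semialgebraic by (\ref{ricci}), so it is
a union of smooth semialgebraic manifolds $\zca_1,\dots,\zca_m$. By Sard's
theorem, a generic $\mu$ is a regular value of each projection
$\zca_i\to\vca_{p,q}$.

Let $g$ be an Einstein metric for such a $\mu$. By Lemma \ref{critical}, (i), the
pair $(\mu,g)$ lies in some $\zca_i$. Given any $\nu\in\vca_{p,q}$, there is
therefore a smooth curve $(\mu_t,g_t)$ in $\zca_i$ with
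$$
\mu_0=\mu,\qquad g_0=g,\qquad \tfrac{d}{dt}\big|_0\mu_t=\nu .
$$
By Lemma \ref{critical}, (ii), we have $\la\mu_t,\mu_t\ra_{g_t}=0$ for all $t$.
When we differentiate at $t=0$, the variation of the metric contributes nothing,
by Lemma \ref{critical}, (iii). Hence
\begin{equation}\label{normal}
\la\mu,\nu\ra_g=0\qquad\mbox{for all }\nu\in\vca_{p,q}.
\end{equation}

Now take $x,y\in Z^\perp$ and $z\in Z$. The linear forms $g(x,\cdot)$ and
$g(y,\cdot)$ vanish on $Z$, so
$$
\nu:=\big(g(x,\cdot)\wedge g(y,\cdot)\big)\otimes z
$$
belongs to $\vca_{p,q}$. For this $\nu$ we have
$\la\mu,\nu\ra_g=g(\mu(x,y),z)$. It follows from (\ref{normal}) that $\mu(x,y)$
is orthogonal to $Z$, and it lies in $Z$ by definition.
\end{proof}

\subsection{The reduced equation}
In this subsection $\mu\in\vca_{p,q}$ is arbitrary.

\begin{definition}\label{core}
A {\it core} for $\mu$ is a quadruple $(U,L,h,\gamma)$ consisting of
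\begin{itemize}
\item subspaces $U\subset V$ and $L\subset Z$ such that
$$
\mu(U,U)\subset L,\qquad \dim L=\dim V/U=:\ell;
$$
\item nondegenerate symmetric bilinear forms $h$ on $U$ and $\gamma$ on $Z/L$.
\end{itemize}
\end{definition}

Let $\{u_i\}$ be an $h$-orthonormal basis of $U$, with signs $\eps_i$. We attach
to a core a quadratic form $A$ on $L^*$ and a quadratic form $B$ on $V/U$:
\begin{equation}\label{AB}
A(\xi):=\sum_{i<j}\eps_i\eps_j\,\xi(\mu(u_i,u_j))^2,\qquad
B(x):=\sum_i\eps_i\,\gamma(\mu(x,u_i),\mu(x,u_i)).
\end{equation}
In the second formula the brackets are taken modulo $L$, so they depend only on
the class of $x$ modulo $U$. Both forms are defined on spaces of dimension
$\ell$.

Any metric $g$ satisfying (\ref{key}) determines a core. We take
$L=Z\cap Z^\perp$, we let $U\simeq Z^\perp/L$ be the image of $Z^\perp$ in $V$,
and we let $h$ and $\gamma$ be the forms induced by $g$. Since
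$L^\perp=Z+Z^\perp$, the metric also induces an isomorphism
$$
\psi:V/U=\ngo/L^\perp\longrightarrow L^*,\qquad \psi(x)=g(x,\cdot)|_L .
$$

\begin{proposition}\label{reduced}
The following statements hold for any $\mu\in\vca_{p,q}$.
\begin{itemize}
\item[(i)] A metric $g$ satisfying {\rm (\ref{key})} is Ricci-flat if and only if
$A\circ\psi=B$. Its index is
\begin{equation}\label{index}
\ind g=\ell+\ind(h\oplus\gamma).
\end{equation}
\item[(ii)] A core comes from a Ricci-flat metric satisfying {\rm (\ref{key})} if
and only if its forms $A$ and $B$ are congruent.
\end{itemize}
\end{proposition}

\begin{proof}
Lift orthonormal bases of $U$ and $Z/L$ to vectors $u_i\in Z^\perp$ and
$y_\alpha\in Z$. Together they are orthonormal. The orthogonal complement of
their span is nondegenerate, has dimension $2\ell$, and contains the totally
isotropic subspace $L$. It therefore has a basis $\{x_a,z_a\}$ with $z_a\in L$
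and
$$
g(x_a,x_b)=0,\qquad g(x_a,z_b)=\delta_{ab}.
$$
This proves (\ref{index}).

The sums in (\ref{ricci}) are contractions with the inverse metric
$$
\sum_a(x_a\otimes z_a+z_a\otimes x_a)+\sum_i\eps_i\,u_i\otimes u_i
+\sum_\alpha\pm\, y_\alpha\otimes y_\alpha .
$$
As the vectors $z_a$ and $y_\alpha$ are central, only the middle term
contributes. Thus, for every $v\in\ngo$,
\begin{align*}
2\ric(v,v)&=\sum_{i<j}\eps_i\eps_j\,g(\mu(u_i,u_j),v)^2
-\sum_i\eps_i\,g(\mu(v,u_i),\mu(v,u_i))\\
&=A(\psi(\bar v))-B(\bar v),
\end{align*}
where $\bar v$ is the class of $v$ in $V/U$. Part (i) follows, and so does the
necessity in part (ii).

Conversely, suppose that $A\circ\psi=B$ for some isomorphism $\psi:V/U\to L^*$.
Choose complements $V=O\oplus U$ and $Z=Y\oplus L$, and define $g$ as follows.
The subspaces $O\oplus L$, $U$ and $Y$ are mutually orthogonal. The restrictions
to $U$ and $Y\simeq Z/L$ are $h$ and $\gamma$. The subspaces $O$ and $L$ are
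totally isotropic and are paired by $\psi$. Then $Z^\perp=U\oplus L$, so $g$
satisfies (\ref{key}) and induces the given core. It is Ricci-flat by part (i).
\end{proof}

By Theorem \ref{station}, this proposition accounts for all the Einstein metrics
on a generic algebra.

\subsection{A lower bound for the index}

\begin{theorem}\label{bound}
For generic $\mu\in\vca_{p,q}$, every Einstein metric $g$ on $(\ngo,\mu)$
satisfies
$$
\ind g\geq\dim(Z\cap Z^\perp)\geq\left(\sqrt{\min\{p,q\}}-1\right)^2 .
$$
\end{theorem}

\begin{proof}
By Theorem \ref{station}, the metric has a core, and the first inequality follows
from (\ref{index}). Set $r=q-\ell$ and $s=p-\ell$. Applying Lemma \ref{count} to
$U$ and $L$, we obtain
\begin{equation}\label{rs}
s\tbinom r2\leq\ell(r+s).
\end{equation}
Let $m=\min\{r,s\}$ and $M=\max\{r,s\}$. If $m\geq1$, then (\ref{rs}) gives
$mM(r-1)\leq4\ell M$, and so $(m-1)^2\leq m(r-1)\leq4\ell$. Thus
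$m\leq1+2\sqrt\ell$, which is also true if $m=0$. We conclude that
$$
\min\{p,q\}=\ell+m\leq(\sqrt\ell+1)^2.\qedhere
$$
\end{proof}

\begin{corollary}\label{neutral}
For each $n\geq8$, there is a simply connected two-step nilpotent Lie group of
dimension $n$, admitting a lattice, on which every left-invariant Einstein metric
has signature $(a,b)$ with $|a-b|<2\sqrt{2n}$.
\end{corollary}

\begin{proof}
Take $q=\lfloor n/2\rfloor$ and $p=n-q$, so that $q\leq p\leq\binom q2$. A proper
algebraic subset of $\vca_{p,q}$ cannot contain all the brackets with rational
structure constants. Hence Theorem \ref{bound} applies to some rational bracket,
whose group has a lattice by Malcev's criterion \cite{Ma}. Finally,
$$
\ind g\geq q-2\sqrt q+1>\tfrac n2-\sqrt{2n},\qquad |a-b|=n-2\ind g.\qedhere
$$
\end{proof}

The error term in Theorem \ref{bound} has the correct order, even when $p=q$.

\begin{proposition}\label{sharp}
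Let $q=k(k+1)/2$ with $k\geq2$, and let $p\geq q$. Then a generic
$\mu\in\vca_{p,q}$ admits a Ricci-flat metric of index $q-k$.
\end{proposition}

\begin{proof}
Fix a decomposition $V=O\oplus U$ with $\dim U=k$, so that
$\ell:=\dim O=\binom k2$. We claim that, for generic $\mu$, the map
$\mu|_{\Lambda^2U}$ is injective, and so is the map
$$
O\longrightarrow\Hom(U,Z/L),\qquad x\mapsto\mu(x,\cdot)+L,
\qquad\mbox{where } L:=\mu(U,U).
$$
Taken together, the two conditions say that the linear map
$$
O\oplus\Hom(U,\Lambda^2U)\longrightarrow\Hom(U,Z),\qquad
(x,\varphi)\mapsto\mu(x,\cdot)+\mu\circ\varphi,
$$
is injective, so they define a Zariski open set. This set is nonempty, because
$\mu$ can be prescribed independently on $\Lambda^2U$ and on $O\otimes U$, and
$$
\dim\Hom(U,Z/L)=k(p-\ell)\geq k^2\geq\ell .
$$

Now let $h$ and $\gamma$ be positive definite. By the claim, both $A$ and $B$ are
positive definite, and hence they are congruent. Proposition \ref{reduced} gives
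a Ricci-flat metric of index $\ell=q-k$.
\end{proof}

\section{Large derived algebras}\label{seclarge}

In this section $q\geq3$, and $k\geq2$ denotes the largest integer such that
$k(k+1)/2\leq q$. We define
$$
\iota(q):=
\begin{cases}
q-k, & \mbox{if } q=k(k+1)/2,\\
q-k+1, & \mbox{otherwise,}
\end{cases}
$$
and we assume that
\begin{equation}\label{hyp}
p=\tbinom q2\qquad\mbox{or}\qquad p\geq(k+2)q .
\end{equation}
In either case $p\geq q$.

\begin{lemma}\label{inj}
Under {\rm (\ref{hyp})}, a generic $\mu\in\vca_{p,q}$ is injective on
$\Lambda^2W$ for every subspace $W\subset V$ of dimension at most $k+2$.
\end{lemma}

\begin{proof}
If $p=\binom q2$, then a generic $\mu$ is an isomorphism $\Lambda^2V\to Z$.
Suppose that $p\geq(k+2)q$, and that injectivity fails for some $W$ of dimension
$d\leq k+2$. Then $\mu(W,W)$ is contained in a subspace of $Z$ of dimension
$e=\binom d2-1$. Lemma \ref{count} gives $p-e\leq d(q-d)$. Hence
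$p<dq\leq(k+2)q$, a contradiction.
\end{proof}

\begin{theorem}\label{large}
Assume {\rm (\ref{hyp})}. A generic $\mu\in\vca_{p,q}$ admits an Einstein metric
of index $j$ if and only if
$$
\iota(q)\leq j\leq\tfrac{p+q}{2}.
$$
In particular, this holds for the free two-step nilpotent Lie algebra on
$q\geq3$ generators.
\end{theorem}

\begin{proof}
We begin with the lower bound. Let $g$ be an Einstein metric and let
$(U,L,h,\gamma)$ be its core. If $\dim U\geq k+1$, then
$\ell\geq\binom{k+1}2$ by Lemma \ref{inj}, and so
$$
q=\ell+\dim U\geq\tbinom{k+1}{2}+k+1=\tbinom{k+2}2,
$$
contrary to the choice of $k$. Thus $\dim U\leq k$ and
$\ind g\geq\ell\geq q-k$.

Suppose that $\ind g=q-k$. We have to show that $e:=q-\binom{k+1}2$ vanishes;
note that $0\leq e\leq k$. By (\ref{index}), $\dim U=k$ and $h\oplus\gamma$ is
definite. Moreover, $\ell=\binom k2+e$. It follows from (\ref{AB}) that $A$ and
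$B$ are positive semidefinite. The kernel of $A$ is the annihilator of
$\mu(U,U)$ in $L^*$, which has dimension $e$ by Lemma \ref{inj}. The kernel of
$B$ is $U'/U$, where
$$
U':=\{x\in V:\mu(x,U)\subset L\}.
$$
Since $A$ and $B$ are congruent, $\dim U'/U=e$. Let $d=\min\{e,2\}$, and choose
$U\subset W\subset U'$ with $\dim W=k+d$. By Lemma \ref{inj},
$$
\tbinom k2+dk=\dim\mu(W,U)\leq\dim L=\tbinom k2+e,
$$
that is, $dk\leq e$. This is impossible for $e=1$, as $k\geq2$. It is also
impossible for $e\geq2$, as $e\leq k$. Hence $e=0$.

It remains to realize all the indices in the stated range. The index $q-k$, for
$q=k(k+1)/2$, is given by Proposition \ref{sharp}.

For $q\leq j\leq(p+q)/2$, take $U=0$, any $L$ of dimension $q$, and any $\gamma$
of index $j-q$. Then $A=B=0$, and Proposition \ref{reduced} applies. Pairings of
this kind also appear in the constructions of \cite{CBR,C1}.

Finally, let $q-k+1\leq j\leq q-1$, and set
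$$
\ell=j-1,\qquad r=q-\ell .
$$
Then $2\leq r\leq k$ and $\ell\geq\binom r2\geq1$. We claim that
$p\geq\ell+r\ell$. This is clear if $p\geq(k+2)q$. In the free case,
$$
p=\tbinom r2+r\ell+\tbinom\ell2\geq1+r\ell+(\ell-1).
$$
Fix a decomposition $V=O\oplus U$ with $\dim U=r$. By the claim, a generic $\mu$
is injective on $\Lambda^2U\oplus(O\otimes U)$, and we can choose a subspace $L$
of dimension $\ell$ with
$$
\mu(U,U)\subset L,\qquad L\cap\mu(O,U)=0 .
$$
Let $h$ have an orthonormal basis $u_1,\dots,u_r$ in which only $u_1$ is
negative. The maps $\mu(\cdot,u_i)$ embed $r$ linearly independent copies of $O$
into $Z/L$. Given any positive definite forms $\gamma_1,\dots,\gamma_r$ on $O$,
there is therefore a positive definite $\gamma$ whose restriction to the $i$-th
copy is $\gamma_i$. For this $\gamma$,
$$
B=\gamma_2+\dots+\gamma_r-\gamma_1 .
$$
Since $r\geq2$, every quadratic form on $O\simeq V/U$ can be written in this way.
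In particular, we can make $B$ congruent to $A$. The resulting Ricci-flat metric
has index $\ell+1=j$.
\end{proof}

\begin{example}
For the free two-step nilpotent Lie algebra on $q$ generators, the smallest index
of an Einstein metric is as follows.
$$
\begin{array}{c|cccccccc}
q & 3&4&5&6&7&8&9&10\\ \hline
\dim\ngo & 6&10&15&21&28&36&45&55\\
\iota(q) & 1&3&4&3&5&6&7&6
\end{array}
$$
The algebra on six generators has a Ricci-flat metric of signature $(18,3)$,
whereas the algebra on five generators has no Einstein metric of index $3$.
\end{example}

\section{Small derived algebras}\label{secsmall}

When $p$ is small compared with $q$, the derived algebra is forced to be totally
isotropic, and the reduced equation becomes $A=0$. In this section we regard $A$
as a symmetric tensor, and write $z^2$ for $z\otimes z$.

\begin{theorem}\label{small}
Let $q\geq3p+2$. For generic $\mu\in\vca_{p,q}$, the derived algebra is totally
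isotropic for every Einstein metric, and an Einstein metric of index $j$ exists
if and only if
$$
p+1\leq j\leq\tfrac{p+q}2 .
$$
\end{theorem}

\begin{proof}
Let $(U,L,h,\gamma)$ be the core of an Einstein metric, and set $r=q-\ell$ and
$s=p-\ell$. If $s\geq1$, then (\ref{rs}) gives
$$
\tbinom r2\leq\ell(r+1)\leq(p-1)(r+1).
$$
On the other hand, $r\geq q-p+1\geq2p+3$, so $\binom r2\geq(p+1)r$. This is a
contradiction. Hence $L=Z$, $B=0$ and $A=0$.

If $h$ were definite, then $A=0$ would imply $\mu(U,U)=0$. Lemma \ref{count},
with $d=r=q-p$ and $e=0$, would then give $p\binom r2\leq pr$, that is, $r\leq3$.
But $r\geq2p+2\geq4$. So $h$ is indefinite, and the index is at least $p+1$ by
(\ref{index}).

For the converse, let $1\leq t\leq(q-p)/2$. By Proposition \ref{reduced}, it is
enough to find a subspace $U$ of dimension $q-p$, and a form $h$ on it with
exactly $t$ negative directions, such that $A=0$ for $L=Z$. Fix a decomposition
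$$
V=\RR u\oplus K_1\oplus K_2\oplus C,
$$
where $K_1$, $K_2$ and $C$ have dimensions $p+1$, $q-2p-2$ and $p$. Set
$T=\mu(u,\cdot)$. For generic $\mu$, the map $T|_C:C\to Z$ is an isomorphism. We
may then replace $K_1$ and $K_2$ by their projections to $\ker T$ along $C$.
After this replacement, the condition
\begin{equation}\label{onto}
\mu(K_1,K_1)=Z
\end{equation}
is a maximal rank condition on a matrix that depends rationally on $\mu$. It is
satisfied by some $\mu$, because $\binom{p+1}2\geq p$, so it holds generically.

Choose a basis $v_1,\dots,v_{p+1}$ of $K_1$ and give its elements the sign
$\eps_i=1$. Choose a basis $v_{p+2},\dots,v_{q-p-1}$ of $K_2$ and give exactly
$t-1$ of its elements the sign $-1$, and the others the sign $1$. This is
possible since $q\geq3p+2$ implies $t-1\leq q-2p-2$. If the basis of $K_2$ is
multiplied by a sufficiently small constant, then (\ref{onto}) shows that
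$$
A_0:=\sum_{i<j}\eps_i\eps_j\,\mu(v_i,v_j)^2\in S^2Z
$$
is positive definite.

For $\tau\in\RR$ and $c=(c_1,\dots,c_p)\in C^p$, put $w_i=v_i+\tau c_i$ if
$i\leq p$, and $w_i=v_i$ otherwise. Consider the polynomial map
$$
F:\RR\times C^p\longrightarrow S^2Z,\qquad
F(\tau,c)=\sum_{i<j}\eps_i\eps_j\,\mu(w_i,w_j)^2-\sum_{i=1}^p(Tc_i)^2 .
$$
Since $A_0$ is positive definite, there is a point $c^0$ such that
$Tc^0_1,\dots,Tc^0_p$ is a basis of $Z$ and $\sum(Tc_i^0)^2=A_0$. Then
$F(0,c^0)=0$. The derivative of $F$ with respect to $c$ at this point is onto,
because its image consists of all the symmetric products of this basis with
vectors of $Z$, and their sums. By the implicit function theorem, $F$ has a zero
$(\tau,c)$ with $\tau\neq0$.

The vectors $w_0:=u/\tau,\ w_1,\dots,w_{q-p-1}$ are linearly independent modulo
$C$. Let $U$ be their span, and let $h$ make them orthonormal, with $\eps_0=-1$
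and the signs $\eps_i$ chosen above. We have $\mu(w_0,w_i)=Tc_i$ for
$1\leq i\leq p$, and $\mu(w_0,w_i)=0$ for $i>p$. Therefore
$$
A=F(\tau,c)=0 .
$$
The form $h$ has $t$ negative and $q-p-t\geq t$ positive directions, so the
corresponding Ricci-flat metric has index $p+t$.
\end{proof}

\begin{remark}
For the types not covered by Theorems \ref{large} and \ref{small}, Theorem
\ref{station} and Proposition \ref{reduced} still describe all the Einstein
metrics on a generic algebra, and Theorem \ref{bound} bounds their index from
below. We have not determined the exact set of signatures for those types.
\end{remark}

\end{document}
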